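\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\db}{\bar\partial}
\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\proofof}[1]{\medskip\noindent\underline{Proof of Theorem \ref{#1}}:}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Finite-time singularities of the M\"obius-invariant Willmore flow}
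\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the M\"obius-invariant Willmore flow of umbilic-free tori develops
singularities in finite time, and that it does so arbitrarily close to every torus.
Precisely, every immersed torus in $\R^3$ or $\Sp^3$ is a limit in $W^{2,p}$, for all
$p<\infty$, of real analytic umbilic-free tori whose maximal times of existence tend to
zero. In particular, no energy threshold above the minimum $2\pi^2$ guarantees global
existence. The singularities persist under $C^2$-small perturbations of the initial torus.
They are forced by the winding of the principal directions. This winding is conserved by
the flow, and we bound it in terms of the Willmore energy and its dissipation, without any
assumption on the size of the energy or on the conformal type. For energies close to
$2\pi^2$ we prove that a flow line in $\Sp^3$ either converges to a Clifford torus or
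breaks down within a time proportional to its initial energy excess.
\end{abstract}

MSC-codes: 53E40, 53C42, 53A05, 35K59, 35B44

\section{Introduction and state of the art}

Let $\Sigma=\R^2/(2\pi\Z)^2$, and let $M$ be $\R^3$ or $\Sp^3$. The M\"obius-invariant
Willmore flow (MIWF), introduced by Jakob in \cite{J1}, is the evolution equation
\begin{equation}\label{flow}
\partial_tf_t=-\frac{G}{|A^0|^4}\,n,\qquad G:=\triangle_fH+|A^0|^2H,
\end{equation}
for immersions $f_t:\Sigma\to M$ without umbilic points. Here $n$ is a unit normal, $A$ the
scalar second fundamental form, $A^0$ its tracefree part, $H=\frac12\operatorname{trace}A$,
and $\triangle_f$ the Laplacian of the induced metric. The field $Gn$ is the $L^2$-gradient
of the Willmore energy $\W$, which is $\int H^2d\mu$ in $\R^3$ and $\int(1+H^2)\,d\mu$ in
$\Sp^3$. For tori we have $\W=\frac12\int|A^0|^2d\mu$ in both cases. The factor
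$|A^0|^{-4}$ makes M\"obius transformations map solutions to solutions.

By Li and Yau \cite{LY} and Marques and Neves \cite{MN}, every immersed torus satisfies
\begin{equation}\label{mn}
\W\ge2\pi^2,
\end{equation}
with equality only for diffeomorphisms onto a \emph{Clifford torus}, i.e.\ onto a M\"obius
image of $\frac1{\sqrt2}(\Sp^1\times\Sp^1)$. The basic question about the MIWF is whether
it exists for all times, and whether it carries at least the tori of low energy to this
minimizer. The following is known.
\begin{itemize}
\item[1)] Smooth solutions exist for a short time and are unique \cite{J1}. In a DeTurck
gauge they depend real analytically on their initial values \cite{J2}.
\item[2)] Clifford tori are dynamically stable in $C^{2,\beta}$ \cite{J3}; see Proposition
\ref{stab} below.
\item[3)] For initial energy at most $8\pi$, the possible subsequential limit surfaces at
the maximal time are described in \cite{J4}.
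\item[4)] Ahmedou and Jakob \cite{AJ1,AJ2} proved that the varifold limit at a finite time
is unique if $|A^0|$ stays bounded from below, and they list the alternatives for a
breakdown in finite time.
\end{itemize}
We will use the second result in the following form.

\begin{proposition}[{\cite[Theorem 1.1]{J3}}]\label{stab}
Let $F^*$ be a smooth diffeomorphism of $\Sigma$ onto a Clifford torus in $\Sp^3$, and let
$\beta\in(0,1)$. If a smooth immersion into $\Sp^3$ is sufficiently close to $F^*$ in
$C^{2,\beta}$, then the solution of \eqref{flow} starting in it exists globally and
converges smoothly, up to reparametrization, to a Clifford torus.
\end{proposition}

Whether singular flow lines exist is raised as an open question in the introduction of
\cite{J2}. To our knowledge no example has been found since, at any energy. The classical
Willmore flow of spheres converges below $8\pi$ \cite{KS2}, so one might expect some energy
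threshold for the MIWF as well. In Theorems \ref{mainA} and \ref{mainB} we answer the
question and show that there is no such threshold:
\begin{itemize}
\item[a)] The flow preserves the homotopy class of the principal line fields. If these
fields wind often enough in comparison with the energy, then the flow line is singular
before any prescribed time.
\item[b)] Initial data with arbitrarily short time of existence are dense among all
immersed tori in $W^{2,p}$, for every $p<\infty$.
\item[c)] If $\W(F_0)$ is close to $2\pi^2$, then either the flow line starting in $F_0$
converges to a Clifford torus, or $\Tm(F_0)\le C(\W(F_0)-2\pi^2)$. Any nonzero winding
forces the second alternative, and it also occurs for some tori without winding.
\end{itemize}

The strategy has a model in the blow-up theorem of Chen and Ding \cite{CD} for the harmonic
map flow, where a homotopy class is incompatible with small energy. Our main estimate,
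Theorem \ref{twist}, is however elliptic, and it holds at every energy level. It starts
from a linear equation of second order for the Hopf differential, which for Willmore
surfaces appears in the work of Burstall, Pedit and Pinkall \cite{BPP}. We solve this
equation on discs and on long cylinders, using the estimates of M\"uller and
\v Sver\'ak \cite{MS} and H\'elein \cite{He} and a decomposition into necks of the kind used
in \cite{BR,LR}. This turns the Hopf differential locally into a pair of holomorphic
functions, whose growth is controlled by subharmonicity.

To construct tori with prescribed winding we use a doubly periodic function whose
tracefree Hessian vanishes nowhere, composed with a holomorphic map. This device is taken
from the smooth counterexamples to the Loewner and Carath\'eodory conjectures announced by
Alp\"oge, who credits J.-P.~Smith, and simplified by Ando and Umehara \cite{AU}.

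Our method does not identify the profile of the singularities. In particular it does not
decide whether $\min|A^0|$ tends to zero or $\max|A|$ to infinity. It also gives no
singular Hopf tori, whose principal directions do not wind.

In Section \ref{prep} we define the twist of a torus and prove three theorems about it
which do not involve the flow. In Section \ref{main} we state and prove the main results.

\section{Preparation for the proofs of Theorems \ref{mainA} and \ref{mainB}}\label{prep}

Immersions are smooth unless stated otherwise.

\begin{definition}\label{def}
Let $f:\Sigma\to M$ be an umbilic-free immersion.
\begin{itemize}
\item[a)] The \emph{flow line} starting in $f$ is the maximal smooth umbilic-free solution
$\{f_t\}$, $0\le t<\Tm(f)$, of \eqref{flow} with $f_0=f$. It is \emph{singular} if
$\Tm(f)<\infty$.
\item[b)] We set
\[
\D(f):=\int_\Sigma\frac{G^2}{|A^0|^4}\,d\mu,\qquad
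\J(f):=\int_\Sigma\frac{|G|}{|A^0|}\,d\mu .
\]
\item[c)] Let $X\ne0$ be a constant vector field on $\Sigma$, and let $I$ be the rotation by
$\pi/2$ in the induced metric. The function
\[
Q_f:=A^0(X,X)-iA^0(X,IX)
\]
has no zeros. The \emph{twist class} $\tau(f)\in H^1(\Sigma,\Z)$ assigns to each closed
curve the winding number of $Q_f$ along it. The \emph{twist number} $\tw(f)\ge0$ is the
greatest common divisor of these winding numbers.
\end{itemize}
\end{definition}

Thus $\tau(f)$ counts the half-turns of the principal directions, and $\tw(f)=0$ exactly if
$\tau(f)=0$. The twist class is locally constant in the $C^2$-topology. In particular it is
constant along flow lines.

If a M\"obius transformation stretches lengths by the factor $e^u$, then it multiplies
$|A^0|$, $|G|$ and $d\mu$ by $e^{-u}$, $e^{-3u}$ and $e^{2u}$, and $Q_f$ by $\pm e^u$. Hence
$\W$, $\D$, $\J$ and $\tau$ are invariant under M\"obius transformations and stereographic
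projection. The first variation of $\W$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{diss}
\frac d{dt}\W(f_t)=-\D(f_t)\quad\text{along flow lines},\qquad \J^2\le2\,\W\,\D .
\end{equation}

In a conformal coordinate $z=x+iy$ we write the induced metric as $e^{2\lambda}|dz|^2$ and
set
\[
q:=\langle f_{zz},n\rangle,\qquad \kappa:=e^{-\lambda}q,\qquad\text{so that}\quad
|A^0|^2=8e^{-4\lambda}|q|^2 .
\]
Up to a global sign, $\kappa$ is M\"obius invariant. By uniformization we may identify
$\Sigma$ conformally with a quotient $\C/\Gamma$, and we then call $z$ a \emph{flat
coordinate}. The field $\partial_x$ is homotopic to $X$ through fields without zeros,
because the space of metrics is convex and the holomorphic $1$-form $dz$, normalized by one
period, depends continuously on the metric. With $\partial_x$ in place of $X$ we get
$Q_f=2q$. Therefore $\tau(f)$ is also the winding class of $q$ and of $\kappa$, and
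$\tw(f)$ does not depend on the parametrization. We write $\langle\kappa\rangle$ for the
mean value of $\kappa$ over $\C/\Gamma$.

\begin{theorem}\label{twist}
For every $E>0$ there is a number $N(E)$ such that every umbilic-free immersion
$f:\Sigma\to M$ with $\W(f)+\J(f)\le E$ satisfies $\tw(f)\le N(E)$.
\end{theorem}

The next theorem shows that the term $\J$ cannot be omitted here.

\begin{theorem}\label{flex}
For every immersion $f:\Sigma\to M$ there is a constant $\Lambda$ with the following
property. For every $\tau\in H^1(\Sigma,\Z)$ there are umbilic-free immersions $f_k$ with
\[
\tau(f_k)=\tau,\qquad \|f_k\|_{C^2}\le\Lambda,\qquad
f_k\to f\ \text{ in }W^{2,p}\text{ for all }p<\infty .
\]
If $f$ is umbilic-free, then we can also achieve $|A^0_{f_k}|\ge1/\Lambda$.
\end{theorem}

\begin{theorem}\label{rigid}
Let $F_k:\Sigma\to\Sp^3$ be immersions with $\W(F_k)\to2\pi^2$.
\begin{itemize}
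\item[1)] We have $\langle\kappa_k\rangle\ne0$ for large $k$. After M\"obius transformations
and reparametrizations, a subsequence converges in $W^{2,2}$ to a smooth diffeomorphism onto
a Clifford torus.
\item[2)] If the $F_k$ are umbilic-free and $\D(F_k)\to0$, then this subsequence converges
in $C^{2,1/4}$, and $\kappa_k/\langle\kappa_k\rangle\to1$ uniformly.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{twist} needs four lemmas. From now on $C$ denotes universal
constants and $B_r$ the disc of radius $r$ about $0$. The operators $\nabla$, $\Delta$,
$\db$ and all Lebesgue norms refer to the coordinate in use. A \emph{cylinder} is a set
$Z=\{\alpha<x<\beta\}\subset\C/2\pi i\Z$. We put $Z[l]:=\{\alpha+l<x<\beta-l\}$, and a
\emph{section} of $Z$ is a subcylinder of length one.

\begin{lemma}\label{hill}
Let $f$ be an umbilic-free immersion into $\R^3$. In every conformal coordinate $\zeta$ the
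function $k=\kappa$ solves
\begin{equation}\label{eq}
\db^2k=Uk,\qquad U:=(\db\lambda)^2-\db^2\lambda+V,\qquad
V:=\frac{e^{4\lambda}\triangle_fH}{8q},
\end{equation}
and $|V|\le e^{2\lambda}|\triangle_fH|/|A^0|$. Equation \eqref{eq} is invariant under
conformal changes of the coordinate, if $e^\lambda k\,d\zeta^2$ is treated as a quadratic
differential. The Wronskian $[k_1,k_2]:=k_1\db k_2-k_2\db k_1$ of two solutions is
holomorphic and transforms as a cubic differential. Where it does not vanish, every
solution can be written as
\begin{equation}\label{ab}
k=ak_1+bk_2\quad\text{with the holomorphic functions}\quad
a=\frac{[k,k_2]}{[k_1,k_2]},\quad b=\frac{[k_1,k]}{[k_1,k_2]} .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the left-hand side shows that \eqref{eq} is equivalent to
\[
\db\big(e^{-2\lambda}\,\db(e^\lambda k)\big)=\tfrac18e^{2\lambda}\triangle_fH\cdot
\frac{e^\lambda k}{q}.
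\]
Both sides are coefficients of $(1,1)$-forms. For $k=\kappa$ this equation follows from the
Codazzi equation
\begin{equation}\label{cod}
\db q=\tfrac12e^{2\lambda}H_\zeta .
\end{equation}
The remaining assertions are direct computations.
\end{proof}

\begin{lemma}\label{frame}
There is a universal $\varepsilon>0$ such that the following holds for smooth potentials
$U$.
\begin{itemize}
\item[1)] If $\|U\|_{L^1(B_1)}\le\varepsilon$, then $\db^2k=Uk$ has smooth solutions
$k_1,k_2$ on $B_1$ with
\[
|k_1-1|,\ |k_2-\bar\zeta|\le\tfrac1{10},\qquad \|\nabla k_j\|_{L^{3/2}(B_1)}\le C,\qquad
\tfrac12\le|[k_1,k_2]|\le2\ \text{ on }B_{7/8}.
\]
\item[2)] If $\|U-m^2/4\|_{L^1(Z)}\le\varepsilon$ on a cylinder $Z$ of any length, with
$m\in\Z\setminus\{0\}$, then there are smooth solutions on $Z$ with
\[
|k_1-e^{imy}|,\ |k_2-e^{-imy}|\le\tfrac1{10},\qquad |[k_1,k_2]|\ge\tfrac12\ \text{ on }Z[1],
\]
and $\|\db k_j\|_{L^1}\le C|m|$ on every section.
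\end{itemize}
\end{lemma}

\begin{proof}
Put $m=0$ in the first case. The functions
\[
K_0=\frac{\bar\zeta}{\pi\zeta}\ \text{ on }\C,\qquad
K_m=\frac{\sin(my)}{i\pi m}\coth\frac\zeta2\ \text{ on }\C/2\pi i\Z
\]
are fundamental solutions of $\db^2-m^2/4$. For $m\ne0$ this follows from
$\db K_m=\frac1{2\pi}\cos(my)\coth\frac\zeta2$. All $K_m$ are bounded by one universal
constant. Moreover $|\nabla K_0|\le C/|\zeta|$, and $\db K_m$ has $L^1$-norm at most $C$ on
every section.

Let $k_1^0,k_2^0$ be $1,\bar\zeta$, respectively $e^{imy},e^{-imy}$. These functions solve
$\db^2k=\frac{m^2}4k$, and their Wronskian is $1$, respectively $m$. The equation
\[
k_j=k_j^0+K_m*\big((U-m^2/4)\,k_j\big),
\]
with integration over $B_1$ or $Z$, is solved by contraction in $L^\infty$. We get
$|k_j-k_j^0|\le C\varepsilon$. The same bound holds for $\nabla(k_j-k_j^0)$ in
$L^{3/2}(B_1)$, respectively for $\db(k_j-k_j^0)$ in $L^1$ of each section. The solutions
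are smooth by ellipticity. The holomorphic function $[k_1,k_2]/[k_1^0,k_2^0]-1$ has
$L^1$-norm at most $C\varepsilon$ on $B_1$, respectively on each section. Hence it is
bounded by $C\varepsilon$ on $B_{7/8}$, respectively on $Z[1]$.
\end{proof}

\begin{lemma}\label{factor}
There is a universal $\delta_0>0$ such that the following holds for conformal immersions
into $\R^3$ and for $0<\delta\le\delta_0$.
\begin{itemize}
\item[1)] If $\int_B|A|^2d\mu\le\delta$ on a disc $B$, then $\lambda=h+v$ on $B$, where $h$
is harmonic and
\[
\|\nabla v\|_{L^2(B)}+\|\nabla^2v\|_{L^1(B)}\le C\int_B|A|^2d\mu .
\]
\item[2)] For every $\Lambda\ge1$ there is $L=L(\Lambda,\delta)\ge4$ with the following
property. Suppose that $\int_Z|A|^2d\mu\le\delta$, that $\|\nabla\lambda\|_{L^1}\le\Lambda$
on every section of $Z$, and that $Z[L+1]\ne\emptyset$. Then there is an integer $m$ with
$1\le|m|\le\Lambda$ and
\[
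\big\|(\db\lambda)^2-\db^2\lambda-m^2/4\big\|_{L^1(Z[L])}\le C\Lambda\delta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
1) This part is well known. By \cite[Lemma 5.1.4]{He} there is an orthonormal tangent frame
$(e_1,e_2)$ on $B$ with Dirichlet integral at most $C\int_B|\nabla n|^2=C\int_B|A|^2d\mu$.
The Gauss equation reads
$\Delta\lambda=\pm(\langle\partial_xe_1,\partial_ye_2\rangle-
\langle\partial_ye_1,\partial_xe_2\rangle)$.
We extend $e_1,e_2$ to the plane with comparable Dirichlet integral. By \cite{CLMS} the
right-hand side then has Hardy space norm at most $C\int_B|A|^2d\mu$. By
\cite[Theorem 3.2.1]{MS} it is the Laplacian of a function $v$ for which
$\|\nabla v\|_{L^2}+\|\nabla^2v\|_{L^1}$ is at most $C$ times this norm.

2) Let $\lambda_0(x)$ be the mean of $\lambda$ over the circle $\{x\}\times\Sp^1$. The Gauss
equation gives $\|\Delta\lambda\|_{L^1(Z)}\le\delta$, so $\lambda_0'$ has oscillation at
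most $\delta$. We claim that
\begin{equation}\label{integer}
\dist(\lambda_0'(x),\Z)\le C\,l(x)^2,\qquad l(x):=\int_0^{2\pi}|n_y(x,y)|\,dy .
\end{equation}
This is trivial if $l(x)\ge1$. Otherwise $n(x,\cdot)$ stays within distance $l(x)$ of
$n(x,0)$. On this spherical cap, radial parallel transport gives an orthonormal frame whose
connection form is bounded by $Cl(x)$. The frame $e_1=e^{-\lambda}f_x$,
$e_2=e^{-\lambda}f_y$ makes an integer number of turns relative to it, and
$\langle\partial_ye_1,e_2\rangle=\lambda_x$. Integration in $y$ proves \eqref{integer}.

Since $\int l^2dx\le2\pi\delta$, the integer $m$ nearest to $\lambda_0'(x)$ does not depend
on $x$. It satisfies $|m|\le\Lambda$ and $\int|\lambda_0'-m|\,dx\le C\delta$.

Next we consider the kernel
\begin{equation}\label{K}
K(\zeta):=\frac1{2\pi}\log\big|1-e^{-|x|+iy}\big| .
\end{equation}
It inverts $\Delta$ on functions with zero mean on every circle, and $\nabla K$ is
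integrable on $\C/2\pi i\Z$. The function $\lambda-\lambda_0-K*(1_Z\Delta\lambda)$ is
harmonic on $Z$ and has zero mean on every circle. Its gradient has $L^1$-norm at most
$C\Lambda$ on every section. By Fourier expansion, this gradient is at most
$C\Lambda e^{-d}$ at distance $d\ge1$ from the ends of $Z$. We choose $L$ with
$\Lambda e^{-L}\le\delta$ and obtain for $\tilde\lambda:=\lambda-mx$:
\[
\|\nabla\tilde\lambda\|_{L^1(Z[L-3])}\le C\delta .
\]
Part 1) and the interior estimates for harmonic functions give, for concentric discs
$B'\subset B$ of radii $1$ and $2$,
\[
\|\nabla\tilde\lambda\|_{L^2(B')}+\|\nabla^2\tilde\lambda\|_{L^1(B')}\le
C\|\nabla\tilde\lambda\|_{L^1(B)}+C\int_B|A|^2d\mu .
\]
We sum over a cover of $Z[L]$ with bounded overlap and find that both norms on the left,
taken over $Z[L]$, are at most $C\delta$. The asserted estimate follows, because
$(\db\lambda)^2-m^2/4=m\,\db\tilde\lambda+(\db\tilde\lambda)^2$.

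If $m$ were $0$, then $\int(|\lambda_x|+|n_y|)\,dy\le C\sqrt\delta$ on some circle. This
integral bounds the total curvature $\int|\partial_ye_2|\,dy$ of the closed curve
$f(x,\cdot)$, which is at least $2\pi$ by Fenchel's theorem. Hence $m\ne0$.
\end{proof}

The last lemma is in the spirit of Dong's integral formula for nodal sets \cite{Do}. It
estimates the argument of a function without any lower bound on its modulus.

\begin{lemma}\label{arg}
Let $Y$ be a smooth complex function without zeros on an open subset of $\C$, and let
$\eta\ge0$ be a test function on this set. Then
\[
\int\eta\,|\nabla\arg Y|\le C\int\Big(\eta+|\nabla\eta|+
\eta\,\frac{|\nabla^2Y|}{|Y|+|\nabla Y|}\Big).
\]
\end{lemma}

\begin{proof}
Put $S:=(|Y|^2+|\nabla Y|^2)^{1/2}$ and fix three pairwise independent unit vectors. Where
$|\nabla Y|\le|Y|$ we have $|\nabla\arg Y|\le1$. At any other point, at least two of the
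three vectors $e$ satisfy $|\partial_eY|\ge2cS$, with a universal $c>0$. Let $\chi_e$ be a
smooth cut-off function of $|\partial_eY|/S$ which is $0$ below $c$ and $1$ above $2c$. Then
\[
|\nabla\arg Y|\le1+C\sum_e\chi_e|\partial_e\arg Y|,\qquad
|\nabla\chi_e|\le C\,(1+|\nabla^2Y|/S).
\]
We fix $e$ and write $'$ for $\partial_e$. On $\{Y'\ne0\}$ let $\vartheta\in[0,\pi]$ be the
angle between $p:=Y'/Y$ and the positive real axis. This function is locally Lipschitz. We
have $\im p=(\arg Y)'$ and $p'/p=Y''/Y'-p$. Hence
$\vartheta'=\operatorname{sgn}(\im p)\,\im(Y''/Y')-|\im p|$ where $\im p\ne0$, and
$\vartheta'=0$ almost everywhere on $\{\im p=0\}$. Thus
\[
|(\arg Y)'|\le|Y''/Y'|-\vartheta'\quad\text{almost everywhere on }\{Y'\ne0\}.
\]
We multiply by $\eta\chi_e$, integrate the last term by parts and use
$0\le\vartheta\le\pi$.
\end{proof}

\proofof{twist}
We may assume $M=\R^3$ and $E\ge1$. The symbol $C_E$ denotes constants which depend only on
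$E$. We choose a flat coordinate in which $2\pi i$ is a shortest vector of the lattice. Then
$\Gamma=2\pi i\Z+\omega\Z$ with $\ell:=\re\omega\ge\sqrt3\,\pi$, and $x$ maps $\Sigma$ onto
$\R/\ell\Z$. There is no upper bound for $\ell$. Distances and discs $B(w,r)$ refer to the
flat metric. Since $\int|A|^2d\mu=4\W$ and $\int|A^0||H|\,d\mu\le\sqrt2\,\W$, the measure
\[
\nu:=\Big(|A|^2+\frac{|\triangle_fH|}{|A^0|}\Big)\mu
\]
has total mass at most $6E$.

The Green function of $\Sigma$ is the sum of the translates of \eqref{K} by $\omega\Z$ and
of a function of $x$ whose derivative is bounded by $1$. Its gradient is therefore at most
$C(1+1/\dist(z,0))$, uniformly in $\Gamma$. Together with the $L^2$-estimate for
$\Delta^{-1}\dv$, this shows for $r\le\pi$:
\begin{equation}\label{green}
\Delta v=\psi+\dv\Xi\ \text{ on }\Sigma\quad\Longrightarrow\quad
\int_{B(w,r)}|\nabla v|\le Cr\,\big(\|\psi\|_{L^1(\Sigma)}+\|\Xi\|_{L^2(\Sigma)}\big).
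\end{equation}
In particular
\begin{equation}\label{gl}
\int_{B(w,r)}|\nabla\lambda|\le CEr .
\end{equation}
We fix $\delta:=c/E$ with a sufficiently small universal $c>0$.

\step{1) Disc charts.}
Call an open disc of radius at most $1$ \emph{heavy} if its $\nu$-measure is at least
$\delta$. We choose successively a heavy disc $B(z_i,r_i)$ of least radius among those
disjoint from the discs chosen before. This stops after at most $6E/\delta$ steps. The
function
\[
\rho(z):=\min\Big\{1,\ \min_i\big(r_i+\dist(z,z_i)\big)\Big\}
\]
is $1$-Lipschitz. A heavy disc $B(w,r)$ meets some $B(z_i,r_i)$ with $r_i\le r$, so that
$\rho(w)\le3r$. Hence $\nu(B(w,\rho(w)/4))<\delta$ for every $w$.

We apply Lemma \ref{factor} 1) on this disc. By \eqref{gl}, the harmonic part of $\lambda$
satisfies $|\nabla h|^2+|\nabla^2h|\le C_E\,\rho(w)^{-2}$ on $B(w,\rho(w)/8)$. Thus the
potential in \eqref{eq} satisfies
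\[
\int_{B(w,\theta\rho(w))}|U|\le C\delta+C_E\theta^2\le\varepsilon
\]
for some $\theta=\theta(E)\le\frac18$. In the coordinate
$\zeta=(z-w)/(\theta\rho(w))\in B_1$, Lemma \ref{frame} 1) provides solutions $k_1,k_2$. We
call this the \emph{disc chart} at $w$, with \emph{inner part} $B_{3/4}$ and \emph{core}
$B_{1/4}$.

\step{2) Neck charts.}
We cut $\R/\ell\Z$ at the points $\re z_i$ and at no more than $C_E$ further points, so that
$\Sigma$ falls into cylinders $Z$ with $\nu(Z)\le\delta$. On these we use the coordinate
$\zeta=z$, and we call them \emph{essential}.

For each $i$ we also consider the annulus $r_i<|z-z_i|<1$, which is a cylinder in the
coordinate $\zeta=\log(z-z_i)$. We cut it along the circles about $z_i$ which contain one of
the points $z_j$, and along at most $C_E$ further circles, into cylinders $Z$ with
$\nu(Z)\le\delta$.

For both kinds of cylinders we have
\begin{equation}\label{scale}
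\tfrac12\le\rho\,|d\zeta/dz|\le2\quad\text{on }Z[1].
\end{equation}
Indeed $\rho=1$ on $Z[1]$ if $Z$ is essential. Otherwise
$\dist(z,z_j)\ge\frac12|z-z_i|$ on $Z[1]$ for all $j$, and $r_i\le|z-z_i|$.

By \eqref{gl}, Lemma \ref{factor} 2) applies in the coordinate $\zeta$ with $\Lambda=CE$.
Let $L=L(E)$ be the resulting number. We keep only the cylinders with
$Z[L+3]\ne\emptyset$. By the choice of $\delta$, each of them satisfies
$\|U-m^2/4\|_{L^1(Z[L])}\le\varepsilon$ for an integer $m$ with $1\le|m|\le CE$. Lemma
\ref{frame} 2) provides solutions $k_1,k_2$ on $Z[L]$. We call this a \emph{neck chart},
with inner part $Z[L+2]$ and core $Z[L+3]$. Different neck charts may overlap.

Suppose that $z$ lies in the core of no neck chart. If $\rho(z)=1$, then $\re z$ is within
distance $L+3$ of a cut point. If $\rho(z)=r_i+\dist(z,z_i)<1$, then
$z\in B(z_i,e^{L+4}t)$ and $\rho(z)\ge e^{-L-3}t$, where $t$ is $r_i$, or $1$, or the radius
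of a cutting circle about $z_i$. So these points form at most $C_E$ sets, and the diameter
of each set is at most $C_E$ times the infimum of $\rho$ on it. Consequently \emph{$\Sigma$
is covered by the cores of the neck charts and of at most $C_E$ disc charts.}

\step{3) Change of charts.}
On the inner part of any chart we write $\kappa=ak_1+bk_2$ in the coordinate of the chart,
as in \eqref{ab}. The map $s:=(a,b)$ is holomorphic and has no zeros, so $\log|s|$ is smooth
and subharmonic. We claim that for any two charts
\begin{equation}\label{trans}
\big|\log|s|-\log|\tilde s|\big|\le C_E\quad\text{on the intersection of their inner parts.}
\end{equation}
About a point $p$ of this intersection we use the coordinate
$\xi=100(z-p)/(\theta\rho(p))\in B_1$. This disc lies, for both charts, in the region where
Lemma \ref{frame} bounds the Wronskian from below. By \eqref{scale} and the Lipschitz bound
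for $\rho$, the derivative $d\zeta/d\xi$ is bounded from above and below, and
$d^2\zeta/d\xi^2$ is bounded. Written in the coordinate $\xi$, the four solutions
$k_1,k_2,\tilde k_1,\tilde k_2$ therefore satisfy
$\|k\|_{L^\infty}+\|\db k\|_{L^1}\le C_E$. Their Wronskians are holomorphic and bounded in
$L^1$, hence bounded at $p$. Moreover $|[k_1,k_2]|$ and $|[\tilde k_1,\tilde k_2]|$ are at
least $1/C_E$. By \eqref{ab}, the matrix which transforms $s(p)$ into $\tilde s(p)$ and its
inverse are bounded by $C_E$. This proves \eqref{trans}.

\step{4) A global bound from subharmonicity.}
We number the charts of the cover from Step 2, beginning with the essential necks. Let
$\chi_j$ be a standard cut-off function which equals $1$ on the core of the $j$-th chart and
is supported in its inner part. By conformal invariance,
$\|\nabla\chi_j\|_{L^2}+\|\Delta\chi_j\|_{L^1}\le C$. Then
$\eta_j:=\chi_j\prod_{i<j}(1-\chi_i)$ is a partition of unity with
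$\|\nabla\eta_j\|_{L^2}+\|\Delta\eta_j\|_{L^1}\le C_E$. The essential necks are disjoint, so
$\eta_j=\chi_j$ for them.

Put $u_j:=\log|s_j|$ and $u:=\sum\eta_ju_j$. By \eqref{trans},
\begin{equation}\label{comp}
\big|\log|s|-u\big|\le C_E
\end{equation}
on the inner part of every chart, whether or not it belongs to the cover. Since
$\sum\eta_j=1$,
\[
\Delta u=\sum_j\eta_j\Delta u_j-\sum_j(u_j-u)\Delta\eta_j+
\dv\Big(2\sum_j(u_j-u)\nabla\eta_j\Big).
\]
The second sum is bounded in $L^1$, and the vector field is bounded in $L^2$. The terms of
the first sum are nonnegative. Integration over $\Sigma$, followed by \eqref{green}, gives
\begin{equation}\label{riesz}
\sum_j\int_\Sigma\eta_j\,\Delta u_j\le C_E,\qquad
\int_{B(w,r)}|\nabla u|\le C_E\,r\quad\text{for all }w\text{ and }r\le\pi .
\end{equation}

\step{5) The argument of $\kappa$ on a disc chart.}
Let $\varphi:=\arg\kappa$ in the flat coordinate, so that $d\varphi$ is a closed $1$-form on
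$\Sigma$. We claim that for every disc chart and every $\sigma>0$ there is a finite union
$\mathcal B$ of discs, whose radii sum to at most $\sigma$, with
\begin{equation}\label{loc}
\int_{B_{1/4}\setminus\mathcal B}|\nabla\varphi|\le C(E,\sigma).
\end{equation}
By \eqref{comp}, \eqref{riesz} and Poincar\'e's inequality, we can multiply $s$ by a positive
constant so that $\int_{B_{3/4}}\big|\log|s|\big|\le C_E$. The holomorphic maps with this
property are locally uniformly bounded, by the sub-mean value inequality. By Fatou's lemma
they form a compact family, which does not contain the zero map. Hence $s,s',s''$ are
bounded by $C_E$ on $B_{1/2}$. Each member of the family has finitely many zeros in
$\overline{B_{1/4}}$. By compactness there is thus $c_0=c_0(E,\sigma)>0$ such that
$B_{1/4}\cap\{|s|<c_0\}$ lies in a set $\mathcal B$ as above.

Let $R:=k_2/k_1$. Then $|R|\le2$, and $\db R=[k_1,k_2]/k_1^2$ is bounded in
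$W^{1,3/2}(B_{3/4})$. By the Calder\'on--Zygmund inequality,
$\|R\|_{W^{2,3/2}(B_{1/2})}\le C$. The function $Y:=a+bR$ is a positive multiple of
$\kappa/k_1$, and $\|\nabla^2Y\|_{L^1(B_{1/2})}\le C_E$. Since $\db Y=b\,\db R$ and
$|\db R|\ge\frac13$, we have
\[
|s|\le C\,(|Y|+|\nabla Y|).
\]
We apply Lemma \ref{arg} with a function $\eta$ which equals $1$ on
$B_{1/4}\cap\{|s|\ge c_0\}$, is supported in $B_{1/2}\cap\{|s|\ge c_0/2\}$, and has
$|\nabla\eta|\le C(E,\sigma)$. As $\nabla\arg k_1$ is bounded in $L^1$, this proves
\eqref{loc}.

\step{6) Short cylinders.}
We claim that for every $x_0$ the cylinder $\{x_0\le x\le x_0+3\}\subset\Sigma$ contains
\begin{itemize}
\item[(i)] a circle $\{x=x_1\}$ with $x_1\in[x_0,x_0+1]$, and
\item[(ii)] a segment $[x_0,x_0+3]\times\{y_1\}$,
\end{itemize}
along both of which $\int|d\varphi|\le C_E$.

Choose $\rho_0=\rho_0(E)<1$ so that the radii of the discs $B(z_i,\rho_0)$ sum to at most
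$\frac1{100}$. These discs cover $\{\rho<\rho_0\}$. The rest of the cylinder is covered by
the cores of at most $C_E$ disc charts, to which we apply \eqref{loc} with a small
$\sigma=\sigma(E)$. Thus $\int|\nabla\varphi|\le C_E$ on the cylinder, outside a union of
discs whose radii sum to at most $\frac1{50}$. Most circles and most segments miss these
discs, and the claim follows from Fubini's theorem.

\step{7) Long cylinders.}
Consider the core of an essential neck. Up to a constant factor, $\Delta\log|s|\,dx\,dy$ is
the pullback of the area form under the holomorphic map $[s]$ into $\C P^1$. We use the
following standard fact \cite[Lemma 4.7.3]{McS}: if a holomorphic map from a cylinder $Z'$
into $\C P^1$ has sufficiently small area $\mathcal A$, then the image of $Z'[1]$ has
diameter at most $C\sqrt{\mathcal A}$, whatever the length of $Z'$.

By \eqref{riesz} we can therefore cut the core into at most $C_E$ cylinders $Z'$ such that
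\[
|s/g-s_0|\le\tfrac1{10}\quad\text{on }Z'[1].
\]
Here $s_0=(a_0,b_0)$ is a unit vector depending on $Z'$, and $g:=\bar a_0a+\bar b_0b$ is
holomorphic without zeros. Since $m\ne0$, there is $y_1$ for which $a_0e^{imy_1}$ and
$b_0e^{-imy_1}$ lie on a common ray from $0$. Their sum $p_0$ has $|p_0|\ge1$. On the line
$\{y=y_1\}$, Lemma \ref{frame} 2) gives $|\kappa/g-p_0|\le\frac12$. So
$\varphi-\arg g$ has oscillation at most $\pi$ on this line.

The function $\log|g|$ is harmonic and differs from $u$ by at most $C_E$. By \eqref{riesz}
and Poincar\'e's inequality, $|g'/g|\le C_E$ on $Z'[2]$. The constant term in the Fourier
expansion of $g'/g$ is the winding number of $g$ around the cylinder, and so it is real.
The other terms decay exponentially away from the ends. Hence
\[
|\partial_x\arg g|=|\im(g'/g)|\le C_E\,e^{-d}
\]
at distance $d$ from the ends of $Z'[2]$. We conclude that \emph{$\varphi$ has oscillation
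at most $C_E$ along the segment $Z'[2]\cap\{y=y_1\}$.}

\step{8) Conclusion.}
There are at most $C_E$ cylinders $Z'[2]$, and their projections cover $\R/\ell\Z$ up to a
set of length at most $C_E$. Hence there are points $x_0<x_1<\dots<x_r=x_0+\ell$ with
$r\le C_E$ such that each interval $[x_j,x_{j+1}+1]$ has length at most $3$ or lies in one
of these projections.

By Step 6 (ii) and Step 7, there is a horizontal segment over each of these intervals on
which $\varphi$ has oscillation at most $C_E$. By Step 6 (i), cyclically consecutive
segments are joined by an arc of a circle on which $\int|d\varphi|\le C_E$. This yields a
closed curve which has degree one over $\R/\ell\Z$ and satisfies $|\oint d\varphi|\le C_E$.
Together with one of the circles it generates $H_1(\Sigma,\Z)$. Thus $\tau(f)$ is bounded by
$C_E$ on two generators, and $\tw(f)\le C_E$. \qed

\medskip
We turn to the construction of twisted tori. The function $\Theta$ in the next proof is a
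variant of the periodic functions of Alp\"oge and of Ando and Umehara \cite{AU}, and we
claim no originality for it.

\begin{lemma}\label{fill}
Let $\Omega\subset\C/\Gamma$ be the interior of an embedded closed disc with piecewise
smooth boundary. Let $P$ be a smooth complex function on $\C/\Gamma$ with $|P|\le M_0$
everywhere and $|P|\ge c>0$ outside $\Omega$. Then there are real functions
$w\in C_c^\infty(\Omega)$ of arbitrarily small $C^1$-norm with
\[
|\nabla^2w|\le CM_0,\qquad |P+w_{zz}|\ge c/C\quad\text{on }\C/\Gamma .
\]
\end{lemma}

\begin{proof}
Let $\beta(t):=-\frac12\cos2t-\frac1{16}\cos4t$ and
$\Theta(x,y):=\cos x\cos y+\beta(x)-\beta(y)$. Then
\[
4\Theta_{zz}=\beta''(x)+\beta''(y)-2i\sin x\sin y .
\]
We have $\beta''(t)=2\cos2t+\cos4t\ge-\frac32$, and $\beta''(t)=3$ if $\sin t=0$. So every
real value of $\Theta_{zz}$ is positive. By periodicity there is $c_1\in(0,1)$ with
\begin{equation}\label{cone}
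|re^{i\alpha}+t\,\Theta_{zz}|\ge c_1(r+t)\qquad\text{for }r,t\ge0,\ |\alpha|\le c_1 .
\end{equation}

The curve $\partial\Omega$ bounds the complement of $\Omega$, on which $P\ne0$. Hence
$\arg P$ has a continuous branch on $\partial\Omega$. Let $\vartheta$ be its harmonic
extension to $\Omega$. As $\Omega$ is simply connected, there is a holomorphic function
$\Phi$ on $\Omega$ with $\Phi'\ne0$ and $(\Phi')^2=|\Phi'|^2e^{i\vartheta}$.

Choose $\chi\in C_c^\infty(\Omega,[0,1])$ such that $|P|\ge c/2$ and
$|\arg P-\vartheta|\le c_1$ on $\Omega\cap\{\chi\ne1\}$. Put $t_0:=2M_0/c_1$, and for $h>0$
\[
w:=h^2\,t_0\,\chi\,|\Phi'|^{-2}\,\Theta(\Phi/h).
\]
As $h\to0$ we have $\|w\|_{C^1}=O(h)$, $|\nabla^2w|\le Ct_0+O(h)$ and
\[
w_{zz}=t_0\,\chi\,e^{i\vartheta}\,\Theta_{zz}(\Phi/h)+O(h).
\]
By \eqref{cone}, $|P+w_{zz}|\ge c_1c/2-O(h)$ on $\Omega\cap\{\chi\ne1\}$, and
$|P+w_{zz}|\ge c_1t_0-M_0-O(h)\ge c-O(h)$ on $\{\chi=1\}$.
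\end{proof}

\proofof{flex}
By stereographic projection we may assume $M=\R^3$. We use a flat coordinate of $f$ and
consider $f_w:=f+wn$, where $w$ ranges in a bounded subset of $C^2$ and is small in $C^1$.
The metric of $f_w$ differs from that of $f$ by $O(\|w\|_{C^1})$, and its second fundamental
form is $A+\nabla^2w+O(\|w\|_{C^1})$. With $X=\partial_x$ this gives
\begin{equation}\label{pert}
Q_{f_w}=2(q+w_{zz})+O(\|w\|_{C^1}).
\end{equation}
Moreover $f_w\to f$ in every $W^{2,p}$, $p<\infty$, if $\|w\|_{C^1}$ and the area of the
support of $w$ tend to zero.

\step{1) Changing the winding class of a function.}
Let $P$ be smooth with $0<c\le|P|\le M_0$, and let $\alpha\in H^1(\Sigma,\Z)$. We construct
real functions $w$, with arbitrarily small $C^1$-norm and area of support, such that
\begin{equation}\label{goal}
|\nabla^2w|\le CM_0,\qquad |P+w_{zz}|\ge c/C,
\end{equation}
and such that the winding class of $P+w_{zz}$ is that of $P$ plus $\alpha$. The constants do
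not depend on $\alpha$.

We may assume $\alpha\ne0$. Then $\alpha$ is $m\ge1$ times the intersection number with an
oriented simple closed geodesic. After rotating $z$, and multiplying $P$ by the
corresponding constant, this geodesic is $\{y=0\}$ and upward crossings count positively.

We fix once and for all $\gamma\in C_c^\infty((-1,1),\C)$ such that $\int\gamma=0$,
$|1+\gamma|\ge\frac12$, and $1+\gamma$ winds once around $0$. To obtain it, let $1+\gamma$
run through the unit circle in a very short time, and correct the integral by a small bump
function. Let $p_0:=P(0)$. Since $\int\gamma=0$, there are real functions
$\psi_1,\psi_2\in C_c^\infty((-1,1))$ with $\psi_2-2i\psi_1'=4p_0\gamma$. With a fixed
$\chi\in C_c^\infty((-1,1))$ which equals $1$ near $0$, put
\[
\psi(x,y):=\chi(x)\big(x\,\psi_1(y)+\tfrac12x^2\psi_2(y)\big),\qquad\text{so that}\quad
\psi_{zz}(0,y)=p_0\,\gamma(y).
\]
For small $h>0$ let $r:=h/m$, $y_j:=-h+(2j-1)r$ and
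\[
w_0(z):=\sum_{j=1}^mr^2\,\psi\Big(\frac{z-iy_j}r\Big),\qquad P_0:=P+(w_0)_{zz}.
\]
The summands have disjoint supports in the strip $\{|y|<h\}$. Hence $|\nabla^2w_0|\le CM_0$
and $\|w_0\|_{C^1}\le CM_0h$.

On the segment $S=\{0\}\times[-h,h]$ we have $|P-p_0|\le|p_0|/8$ if $h$ is small. Therefore
$|P_0|\ge3c/8$ on $S$, and the increment of $\arg P_0$ along $S$ exceeds that of $\arg P$ by
$2\pi m$. We remove from the strip a thin closed rectangle about $S$ on which
$|P_0|\ge c/4$. What remains is a disc $\Omega$, and $|P_0|\ge c/4$ outside $\Omega$.

Lemma \ref{fill}, applied to $P_0$, gives a function $w_1$ such that $w:=w_0+w_1$ satisfies
\eqref{goal}. The winding number is unchanged along a curve parallel to the strip and
disjoint from it. It has increased by $m$ along a closed curve which crosses the strip once,
along $S$. These two curves generate $H_1(\Sigma,\Z)$, so $w$ has the required properties.

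\step{2) The umbilic-free case.}
We apply Step 1 to $P=q$ and $\alpha=\tau-\tau(f)$. All assertions follow from \eqref{pert}
and \eqref{goal}.

\step{3) The general case.}
Suppose first that $f$ has finitely many umbilic points. We enclose them in a disc $\Omega$
of small area. Lemma \ref{fill} gives functions $\tilde w$ of arbitrarily small $C^1$-norm
such that $P:=q+\tilde w_{zz}$ satisfies $c(\Omega)\le|P|\le C\max|q|$, with $c(\Omega)>0$
independent of $\tilde w$. We apply Step 1 to $P$ and use \eqref{pert} for $\tilde w+w$.
The resulting $C^2$-bound depends neither on $\Omega$ nor on $\tau$.

By Thom's transversality theorem, every immersion is a $C^\infty$-limit of immersions with
finitely many umbilic points. The $C^2$-bound is uniform along such a sequence, and a
diagonal argument completes the proof. \qed

\proofof{rigid}
It suffices to prove all assertions along a subsequence.

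1) Kuwert and Sch\"atzle \cite[Theorems 4.1 and 5.1]{KS3} proved the following for tori in
$\R^3$ whose energy is at most a fixed number below $8\pi$. Their conformal types lie in a
compact subset of the moduli space, and after a M\"obius transformation the logarithm of the
conformal factor relative to a flat metric is uniformly bounded. We may thus replace $F_k$
by conformal immersions $f_k:\C/\Gamma_k\to\R^3$ with $\Gamma_k\to\Gamma$, $f_k(0)=0$ and
$\lambda_k$ uniformly bounded. We identify these tori with $\C/\Gamma$ by linear maps which
tend to the identity.

The functions $\Delta f_k=2e^{2\lambda_k}H_kn_k$ are bounded in $L^2$. So we may assume that
$f_k\to f$ weakly in $W^{2,2}$ and $df_k\to df$ almost everywhere. The limit is conformal
with bounded $\lambda$, and $\W(f)=\frac14\int e^{-2\lambda}|\Delta f|^2\le2\pi^2$.

Call a $W^{2,2}$-map a \emph{weak immersion} if its differential takes values in a compact
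set of matrices of rank two. By Poincar\'e's inequality, the differentials of its
mollifications approach this set uniformly. Hence the mollifications are immersions whose
energies converge, and \eqref{mn} extends to weak immersions. So $f$ minimizes $\W$ in this
class. By Rivi\`ere \cite{R1,R2}, a weak immersion which is critical for $\W$ is smooth in
conformal coordinates. By the equality case of \eqref{mn}, $f$ is a diffeomorphism onto a
Clifford torus. In particular its function $\kappa$ is a nonzero constant.

Since the energies converge, $e^{-\lambda_k}\Delta f_k$ converges strongly in $L^2$.
Therefore $f_k\to f$ in $W^{2,2}$, and $H_k\to H$ and $\kappa_k\to\kappa$ in $L^2$. This
proves the first part.

2) We have $\Delta H_k=e^{2\lambda_k}|A^0_k|^2h_k$ with $h_k:=G_k/|A^0_k|^2-H_k$. Since
$\D(f_k)\to0$, the sequence $h_k$ converges in $L^2$. For every $\sigma>0$ we can thus split
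$h_k$ into a function of $L^2$-norm at most $\sigma$ and a function bounded by $C_\sigma$,
uniformly in $k$. Put
\[
N_k:=1+\|\nabla H_k\|_{L^4}+\|\nabla q_k\|_{L^4}.
\]
As $H_k$ and $q_k$ are bounded in $L^2$, the Gagliardo--Nirenberg and H\"older inequalities
give $\|A_k\|_{L^8}^2\le CN_k$ and $\|A_k\|_{L^{8/3}}^2\le CN_k^{1/3}$. By \eqref{cod} and
the Calder\'on--Zygmund and Sobolev inequalities,
\[
N_k\le1+C\|\Delta H_k\|_{L^{4/3}}
\le1+C\sigma\|A_k\|_{L^8}^2+C\,C_\sigma\|A_k\|_{L^{8/3}}^2
\le1+C\sigma N_k+C\,C_\sigma N_k^{1/3}.
\]
Choosing $\sigma$ small shows that $N_k$ is bounded. So $H_k$ and $q_k$ are bounded in
$C^{0,1/2}$, and $A_k$ is bounded. Then $\Delta\lambda_k$ is bounded, and $\lambda_k$ and
$n_k$ are bounded in $C^1$. By the Schauder estimates $f_k$ is bounded in $C^{2,1/2}$. Hence
$f_k\to f$ in $C^{2,1/4}$, and $\kappa_k\to\kappa$ uniformly. \qed

\section{Main theorems \ref{mainA} and \ref{mainB} and their proofs}\label{main}

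The first main theorem holds at every energy level.

\begin{theorem}\label{mainA}
Let $M=\R^3$ or $M=\Sp^3$.
\begin{itemize}
\item[1)] For all $E,T>0$ there is a number $N(E,T)$ such that every umbilic-free immersion
$F_0:\Sigma\to M$ with $\W(F_0)\le E$ and $\tw(F_0)>N(E,T)$ satisfies $\Tm(F_0)\le T$.
\item[2)] Let $F:\Sigma\to M$ be any immersion. Then there are real analytic umbilic-free
immersions $F_k$, bounded in $C^2$, with
\[
F_k\to F\ \text{ in }W^{2,p}\text{ for all }p<\infty,\qquad \Tm(F_k)\le\frac1k .
\]
The bound $\Tm\le1/k$ holds for all smooth immersions in a $C^2$-neighbourhood of $F_k$.
\item[3)] If $F$ is umbilic-free, then the $F_k$ can be chosen with
$\inf_k\min_\Sigma|A^0_{F_k}|>0$.
\end{itemize}
\end{theorem}

\begin{proof}
1) Suppose that the flow line $\{F_t\}$ exists on $[0,T]$. By \eqref{diss} there is
$t\in[0,T]$ with $\D(F_t)\le E/T$, and then $\J(F_t)\le E\sqrt{2/T}$. The twist class is
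constant along the flow line, so Theorem \ref{twist} gives
\[
\tw(F_0)=\tw(F_t)\le N\big(E+E\sqrt{2/T}\big)=:N(E,T).
\]

2) and 3) Let $E:=\W(F)+1$. For each $k$ choose a nonzero class $\tau_k$ which is divisible
by an integer larger than $N(E,1/k)$. Theorem \ref{flex} gives umbilic-free immersions $F_k$
with $\tau(F_k)=\tau_k$, $\|F_k-F\|_{W^{2,k}}<1/k$ and $\W(F_k)<E$. The bounds on
$\|F_k\|_{C^2}$ and, in case 3), on $|A^0_{F_k}|$ do not depend on $k$. The conditions
$\tau=\tau_k$ and $\W<E$ are open in $C^2$, and by part 1) they imply $\Tm\le1/k$. Finally,
real analytic immersions are dense in $C^2$.
\end{proof}

The second main theorem describes the flow near the minimum of the energy. There a single
half-turn of the principal directions forces a singularity. Its last part shows that
restricting the flow to tori with $\tau=0$ does not restore global existence.

\begin{theorem}\label{mainB}
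There is $\varepsilon_0>0$ such that the following statements hold for the MIWF in $\Sp^3$.
\begin{itemize}
\item[1)] Let $F_0$ be umbilic-free with $\W(F_0)<2\pi^2+\varepsilon_0$. Then either the
flow line starting in $F_0$ exists globally and converges smoothly, up to
reparametrization, to a Clifford torus, or
\begin{equation}\label{life}
\Tm(F_0)\le\frac{\W(F_0)-2\pi^2}{\varepsilon_0}.
\end{equation}
\item[2)] If moreover $\tau(F_0)\ne0$, then \eqref{life} holds. Every twist class contains
embedded umbilic-free tori with energy arbitrarily close to $2\pi^2$.
\item[3)] There are also embedded umbilic-free tori with $\tau=0$ and energy arbitrarily
close to $2\pi^2$ which satisfy \eqref{life}.
\end{itemize}
\end{theorem}

\begin{proof}
We combine Theorem \ref{rigid} with Proposition \ref{stab} and with the invariance of the
flow under M\"obius transformations and reparametrizations. Arguing by contradiction, we
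obtain $\varepsilon_0>0$ such that every umbilic-free $F$ with $\W(F)<2\pi^2+\varepsilon_0$
has these two properties:
\begin{itemize}
\item[(a)] $\langle\kappa\rangle\ne0$.
\item[(b)] If $\D(F)\le\varepsilon_0$, then $|\kappa/\langle\kappa\rangle-1|<\frac12$ on
$\Sigma$, and the flow line starting in $F$ is global and converges to a Clifford torus.
\end{itemize}

1) Suppose that \eqref{life} fails. By \eqref{mn} and \eqref{diss} we have
$\int_0^{\Tm}\D(F_t)\,dt\le\W(F_0)-2\pi^2$. Hence
\begin{equation}\label{good}
\D(F_{t_0})\le\varepsilon_0\quad\text{for some }t_0<\Tm(F_0),
\end{equation}
and (b) applies to $F_{t_0}$.

2) In this situation (b) also gives $\tau(F_0)=\tau(F_{t_0})=0$. The second assertion is
Theorem \ref{flex} for a Clifford torus. The approximating tori are embedded because they
converge in $C^1$.

3) We use the conformal parametrization
\[
f(x,y):=\frac{(\cos y,\ \sin y,\ \sin x)}{\sqrt2-\cos x}
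\]
of a Clifford torus in $\R^3$, with the normal for which $q>0$. The involution
$\iota(x,y):=(-x,y+\pi)$ satisfies $f\circ\iota=-f$ and $n\circ\iota=-n$. Let $w$ be the
function from Step 1 of the proof of Theorem \ref{flex}, for $P=q$, the geodesic $\{y=0\}$
and $m=1$. We put
\[
v:=w+w\circ\iota,\qquad f_v=f+vn,
\]
and let the width of the strip and $\|w\|_{C^1}$ tend to zero. Then $f_v$ is embedded and
umbilic-free, $\W(f_v)\to2\pi^2$, and $f_v\circ\iota=-f_v$. The strips about $y=0$ and
$y=\pi$ contribute opposite windings, because
$(q+v_{zz})\circ\iota=\overline{q+v_{zz}}$. Thus $\tau(f_v)=0$.

Let $F_0$ be the image of $f_v$ under inverse stereographic projection, which turns
$-\mathrm{id}$ into an isometry $\mathcal R$ of $\Sp^3$. By uniqueness of flow lines,
$F_t\circ\iota=\mathcal RF_t$ for all $t$. By continuity, $n_t\circ\iota=\mathcal Rn_t$. So
$\iota$ preserves both fundamental forms of $F_t$, and it reverses the orientation of
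$\Sigma$.

We normalize the flat coordinate $z_t$ of $F_t$ by requiring that $dz_t$ has period $2\pi$
along $\{y=0\}$. Then $\iota^*dz_t=-d\bar z_t$, and hence
\begin{equation}\label{sym}
\kappa_t\circ\iota=\overline{\kappa_t}.
\end{equation}
In particular $\langle\kappa_t\rangle$ is real. The metric of $f_v$ tends to that of $f$ in
$C^{0,1/2}$, so $dz_0\to dz$ uniformly. Therefore
$\kappa_0-e^{-\lambda}(q+v_{zz})\to0$ uniformly. Since $v_{zz}\to0$ in $L^1$, we may assume
$\langle\kappa_0\rangle>0$. By (a), $\langle\kappa_t\rangle>0$ for all $t$.

Let $S$ be the segment $\{0\}\times[-\frac\pi2,\frac\pi2]$, which joins $p=(0,-\frac\pi2)$
to $\iota(p)$. Choose a branch $\varphi_t$ of $\arg\kappa_t$ on $S$, continuous in all
variables, with $\varphi_0(p)$ close to $0$. By the construction of $w$, the value
$\varphi_0(\iota(p))$ is close to $2\pi$. By \eqref{sym}, the sum
$\varphi_t(p)+\varphi_t(\iota(p))$ lies in $2\pi\Z$. It therefore equals $2\pi$ for all $t$.

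If \eqref{life} failed, then \eqref{good} and (b) would give $\re\kappa_{t_0}>0$ on
$\Sigma$. Then $|\varphi_{t_0}-2\pi j|<\frac\pi2$ on all of $S$ for one integer $j$, and the
sum would differ from $4\pi j$ by less than $\pi$. This is a contradiction.
\end{proof}

\begin{remark}
\begin{itemize}
\item[1)] The MIWF is also defined in $\R^d$ and $\Sp^d$ for $d>3$ \cite{J1}. By uniqueness
and reflection symmetry, a flow line which starts in $\R^3\subset\R^d$ or
$\Sp^3\subset\Sp^d$ stays there. So singular flow lines with energy arbitrarily close to
$2\pi^2$ exist in every codimension.
\item[2)] For the classical Willmore flow in $\R^3$, the time of existence is bounded from
below in terms of the local concentration of $\int|A|^2d\mu$ on the initial surface
\cite{KS1}. By Theorem \ref{mainA} 3), no such estimate holds for the MIWF, even under
uniform bounds for $\max|A|$ and $1/\min|A^0|$.
\item[3)] If the energy excess in Theorem \ref{mainB} is small, then by Theorem \ref{rigid}
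1) every time slice is $W^{2,2}$-close to a Clifford torus, up to M\"obius transformations
and reparametrizations. These singularities thus form without any degeneration of the
conformal type.
\end{itemize}
\end{remark}

\end{document}
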